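# Normal subgroups and finitely presented simple groups from forest-skein categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brothier and Seelig characterised simplicity of the derived subgroups of forest-skein groups by faithfulness of the canonical action. We drop the faithfulness hypothesis and classify all subgroups of the V-type group that are normalised by the derived subgroup of the compactly supported F-type group. This yields the normal subgroups of the F-, T- and V-type groups. We also prove that the T- and V-type derived subgroups inherit type $\mathrm F_n$ from the F-type group, even when they have infinite index. This answers a question of Brothier and Seelig. Finally, we disprove their suggested criterion for faithfulness.

## 1. Introduction

Let $\mathcal F=\mathrm{FS}\langle S\mid\mathcal R\rangle$ be an Ore forest-skein (FS) category, with groups $G\le G^T\le G^V$. These act on a totally ordered profinite space $\mathfrak C$ with least point $o$ and greatest point $\omega$. Let $N\le G$ be the kernel of the action. We write $[x,y]=xyx^{-1}y^{-1}$ and $L'=[L,L]$.

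### Previous results

Let $K\le G$ consist of the elements acting trivially near $o$ and $\omega$. The main theorem of Brothier and Seelig [BS1, Theorem A] states that $N=1$ if and only if one, equivalently each, of $K'$, $(G^T)'$, $(G^V)'$ is simple. It also states that $G'$ is simple if and only if $N=1$ and the two germ groups are abelian. They further relate faithfulness to the absence of quotients of $\mathcal F$, and compute the abelianisations of $G^T$ and $G^V$, but not of $G$. For $N\neq1$ they give only a partial correspondence between normal subgroups and quotients of $\mathcal F$ [BS1, §4.3].

Brothier [B] proved that a finite skein presentation gives finitely presented groups, and that a large class of FS groups is of type $\mathrm F_\infty$. The finitely presented simple groups in [BS1, BS2, BS3] are obtained as subgroups of finite index. For the Higman–Thompson categories $\mathcal H_r$, $r\ge3$, the simple T- and V-type derived subgroups have infinite index, and [BS1, §7.2] asks whether they are finitely presented.

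Three related results are known for other or more special groups. Thompson's group $T$ is maximal in $V$ [BBQS]. Every proper normal subgroup of an abstract twisted Brin–Thompson group lies in its canonical kernel [FWZ]. Normal subgroups of labelled versions of $F$ were studied in [Ta].

### Notation

For a clopen set $U\subseteq\mathfrak C$, let $V(U)\le G^V$ be the group of diagrams that are trivial outside $U$. If $gU=U$, then $g$ has a component $g|_U\in V(U)$. Both notions are made precise in Lemma 6.

An *interval* is a non-empty clopen convex set. It is *inner* if it avoids $o$ and $\omega$. Put $G(I)=G\cap V(I)$ and
$$G_c=\bigcup_{I\text{ inner}}G(I),\qquad V_Z=\bigcup_{U\cap Z=\varnothing}V(U)\quad(Z\subseteq\{o,\omega\}),$$
$$D=G_c',\qquad D^T=(G^T)',\qquad D^V=(G^V)'.$$
Thus $V_\varnothing=G^V$. Also $G_c\le K$, with equality if $N=1$.

Fix a colour $a$ and write $Y=Y_a$. Three groups can be read off the skein presentation.

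- $A$ is the abelian group generated by $S$ in which $a=0$ and the two trees of each skein relation have the same sum of colours.
- $\Gamma_o$ is the group generated by $S$ in which the two trees of each skein relation have the same word of colours from the root to the first leaf.
- $\Gamma_\omega$ is defined in the same way using the last leaf.

Reading colours gives homomorphisms $\chi:G^V\to A$ and $\gamma=(\gamma_o,\gamma_\omega):G\to\Gamma_o\times\Gamma_\omega$.

### New results

Theorems 1, 3 and 4 and Corollary 2 hold for every Ore FS category.

**Theorem 1.** A subgroup $H\le G^V$ not contained in $N$ is normalised by $D$ if and only if $L'\le H\le\hat L$ for one of the following six pairs. The pair is unique, and $\hat L/L'$ is as shown.

| $L$ | $\hat L$ | $\hat L/L'$ |
|---|---|---|
| $G_c$ | $G$ | $A\times\Gamma_o\times\Gamma_\omega$ |
| $G^T$ | $G^T$ | $A$ |
| $V_Z$, for $Z\subseteq\{o,\omega\}$ | $\mathrm{Fix}_{G^V}(Z)$ | $A\times\prod_{z\in Z}\Gamma_z$ |

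**Corollary 2.**

1. Every proper normal subgroup of each of the six groups $L'$ lies in $N$.
2. If $N=1$, the simple groups between $D$ and $G^V$ are exactly these six. If $N\ne1$, there are none.
3. $G$ is maximal in $G^T$, and $G^T$ is maximal in $G^V$.
4. $G_{\rm ab}\cong A\times(\Gamma_o)_{\rm ab}\times(\Gamma_\omega)_{\rm ab}$.

Part 2 and the first row of the table contain [BS1, Theorem A].

The subgroups of $N$ have a sandwich classification, modelled on that of Bass for general linear groups [Ba]. An *ideal* is a subgroup $J\le N$, normal in $G^V$, such that $n|_U\in J$ for all $n\in J$ and all clopen $U$. For an ideal $J$ and a subgroup $P\trianglelefteq\Gamma_o\times\Gamma_\omega$, put
$$E(J)=[J,G^V],\qquad C(J)=\{g\in G^V:[g,G^V]\subseteq J\},$$
$$M^T(J,P)=\{n\in J:\gamma(gng^{-1})\in P\text{ for all }g\in G^T\},$$
$$M(J,P)=\{n\in N: n|_I\in J\text{ for all inner }I,\ \gamma(gng^{-1})\in P\text{ for all }g\in G^T\setminus G\}.$$

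**Theorem 3.**

1. Ideals correspond bijectively to the FS quotients of $\mathcal F$ that are left and right cancellative. The quotient corresponding to $J$ has V-type group $G^V/J$.
2. A subgroup $H\le N$ is normalised by $D^V$ if and only if $E(J)\le H\le C(J)$ for some ideal $J$. This ideal is unique, and $[H,D^V]=E(J)$.
3. Let $\Lambda$ be $D$, $G$, $D^T$ or $G^T$. A subgroup $H\le N$ is normalised by $\Lambda$ if and only if $[M,\Lambda]\le H\le M$ for some $M$ of the following form:
   - $M(J,P)$, if $\Lambda=D$;
   - $M(J,P)\cap\gamma^{-1}(P_o\times P_\omega)$ with $P_z\trianglelefteq\Gamma_z$, if $\Lambda=G$;
   - $M^T(J,P)$, if $\Lambda=D^T$ or $G^T$.

**Theorem 4.** Let $1\le n\le\infty$.

1. If $G^V$ is of type $\mathrm F_n$, then so is $D^V$.
2. If $G$ is of type $\mathrm F_n$, then so are $G^V$, $D^T$ and $D^V$.

Consequently, every finite Ore skein presentation with faithful action gives finitely presented simple groups $D^T$ and $D^V$. For $\mathcal H_r$, these simple groups are of type $\mathrm F_\infty$.

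Finally, [BS1, §4.2] suggests that $\mathrm{FS}\langle a,b\mid x(a)=y(b)\rangle$ has a proper Ore quotient only when $x$ and $y$ are quasi-trees with a common skeleton. This means that both arise from one $d$-ary tree with at least two interior vertices, each by substituting a fixed binary tree for every interior vertex.

**Theorem 5.** Let $t$ be any non-trivial uncoloured tree. Let $x=Y(t\otimes Y(1\otimes Y))$, regarded as uncoloured, and let $y$ be the right vine with the same number of leaves. Then $x$ and $y$ have no common skeleton, but $\mathrm{FS}\langle a,b\mid x(a)=y(b)\rangle$ has unfaithful action and a proper Ore quotient.

We do not obtain a procedure for deciding faithfulness in general.

## 2. Charts and fragmentation

We use the following basic facts from [BS1, §§1–2].

Let $\mathcal G\subset\mathcal G^V$ be the fraction groupoids. A forest with $m$ leaves and $n$ roots is a morphism $m\to n$. Every morphism of $\mathcal G^V$ has the form $p\pi q^{-1}$, with $p,q$ forests and $\pi$ a permutation. It is an identity exactly when $\pi=1$ and $pf=qf$ for some forest $f$.

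A morphism $m\to n$ induces a homeomorphism $\{1,\dots,m\}\times\mathfrak C\to\{1,\dots,n\}\times\mathfrak C$, compatibly with composition and $\otimes$. The morphism lies in $\mathcal G$ exactly when this map is increasing for the lexicographic order. The images of the copies of $\mathfrak C$ under a tree are its *cones*. Any finitely many clopen sets are unions of cones of one tree.

The map $\chi$ extends to $\mathcal G^V$ and is additive under composition and $\otimes$. The maps $\gamma_z$ extend to functors on $\mathcal G$.

An *inner gap* is a pair $(\max I,\min I')$, where $I,I'$ are consecutive cones of a tree. The *gaps* are the inner gaps together with $\varepsilon=(\omega,o)$. The group $G^V$ preserves the set of cone minima and the set of cone maxima, and these sets are disjoint.

The group $G^T$ permutes the gaps transitively, and the stabiliser of $\varepsilon$ is $G$. If $t\pi s^{-1}$ sends all inner gaps to gaps, then $\pi(j+1)\equiv\pi(j)+1$ for all $j$, so the element lies in $G^T$.

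Partitions below are finite and have non-empty clopen pieces. A *chart* for a partition $(U_1,\dots,U_k)$ of $\mathfrak C$ is a morphism $\phi:k\to1$ mapping $\{i\}\times\mathfrak C$ onto $U_i$. Charts exist: take $\phi=t\pi f^{-1}$, where the cones of $t$ refine the partition and the $i$th tree of $f$ has one leaf for each cone in $U_i$. For consecutive intervals we may take $\phi\in\mathcal G$; such a chart is *ordered*. A chart gives homomorphisms
$$\iota_i:G^V\to G^V,\qquad \iota_i(g)=\phi(1\otimes\cdots\otimes g\otimes\cdots\otimes1)\phi^{-1}.$$

**Lemma 6.** The map $\iota_i$ is injective, and its image $V(U_i)$ depends only on $U_i$. With $V(\varnothing)=1$, the following hold.

(a) $gV(U)g^{-1}=V(gU)$, and $V(U)$ fixes $U^c$ pointwise.

(b) The group preserving each piece of a partition is $V(U_1)\times\cdots\times V(U_k)$.

(c) $\iota_i(V(W))=V(\phi(\{i\}\times W))$ and $V(U)\cap V(W)=V(U\cap W)$.

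(d) If $W\ne\mathfrak C$ and $x\in V(W)$, then $\iota_i(x)$ is conjugate to $x$ in $G^V$.

*Proof.* Suppose $p\pi q^{-1}:k\to k$ preserves each copy of $\mathfrak C$. Then $\pi$ matches the leaves of the $i$th trees $q_i$ and $p_i$, so the morphism equals $\bigotimes_i p_i\pi_iq_i^{-1}$. The criterion for identities can be applied tree by tree, so these factors are unique. This gives injectivity and the decomposition in (b).

For independence of the chart, assume $i=1$ and $k\ge2$. Replacing $\phi$ by $\phi(1\otimes s^{-1})$, where $s$ is a tree with $k-1$ leaves, does not change $\iota_1$. So we may assume $k=2$. Two charts for $(U,U^c)$ differ by some $g_1\otimes g_2$, and hence give the same image. Part (a) follows because $g\phi$ is a chart.

If $\psi$ is a chart for $(W,W^c)$, then $\phi(\psi\otimes1)$ is a chart whose first embedding is $\iota_1^\phi\iota_1^\psi$. This proves the first formula in (c), and so $V(\cdot)$ is monotone. An element of $V(U)\cap V(W)$ preserves the pieces of the partition generated by $U$ and $W$. By uniqueness in (b), its components outside $U\cap W$ are trivial.

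Finally, the first embeddings of any two-piece charts $\phi,\phi'$ are conjugate by $\phi'\phi^{-1}$. Hence $\iota_1^\psi$ and $\iota_1^\phi\iota_1^\psi$ are conjugate, which gives (d). ∎

Part (b) defines $g|_U$. On $N$, restriction is a homomorphism to $N$, and
$$(n|_U)|_W=n|_{U\cap W},\qquad g(n|_U)g^{-1}=(gng^{-1})|_{gU}.$$

Charts identify the action of $V(U)$ on $U$ with that of $G^V$ on $\mathfrak C$, and preserve $\chi$. Ordered charts also identify $G(I)$ with $G$. We call this *localisation*. Comparing two charts shows that $G^V$ is transitive on indexed partitions with $k$ pieces, and that $G$ is transitive on partitions into $k$ consecutive intervals. Since $\chi(Y_bY^{-1})=b$, we have $\chi(G(I))=A$ for every interval $I$.

For a subgroup $L\le G^V$ write $L^\circ=L\cap\ker\chi$.

An *arc* is the image of a proper interval under $G^T$. For an arc $I$ put $G(I)=G^T\cap V(I)$. This is consistent for proper intervals, because an element of $G^T$ fixing $o$ or $\omega$ lies in $G$.

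Say that $g$ and $k$ *agree on* $U$ if $k^{-1}g\in V(U^c)$. Then they conjugate $V(U)$ in the same way. By Lemma 6(b),
$$\text{if }k_0U=gU,\text{ then }k_0\cdot(k_0^{-1}g)|_U\text{ agrees with }g\text{ on }U.\tag{1}$$

**Lemma 7.** If $g\in G^V$ maps an inner interval $I$ increasingly onto an inner interval, then some element of $G_c^\circ$ agrees with $g$ on $I$. In particular, $G_c^\circ$ is transitive on inner intervals.

*Proof.* Transitivity inside a larger inner interval gives $k_0\in G_c$ with $k_0I=gI$. By (1), some $k\in G_c$ agrees with $g$ on $I$. Multiply $k$ on the right by a suitable element of $G(I')$, with $I'$ inner and disjoint from $I$, to make $\chi$ vanish. ∎

**Lemma 8.**

(a) If $U\cap W\ne\varnothing$, then $V(U\cup W)=\langle V(U),V(W)\rangle$. If $U,W$ are also intervals, then $G(U\cup W)=\langle G(U),G(W)\rangle$.

(b) If $L_1\cap L_2$ contains some $G(I)$, then $\langle L_1,L_2\rangle^\circ=\langle L_1^\circ,L_2^\circ\rangle$.

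(c) Suppose every point and every inner gap lies in a member of a family of intervals $I$. Then the groups $G(I)$ generate $G$, and the groups $G(I)^\circ$ generate $G^\circ$. The same holds for $G^T$, using arcs and all gaps.

*Proof.* (a) By localisation, assume that $U\cup W=\mathfrak C$ and both sets are proper. Let $g\in G^V$. Choose a non-empty clopen $B\subsetneq U$ such that $gB$ is a proper subset of $U$ or of $W$. In the second case, multiply $g$ on the left by an element of $V(W)$ taking $gB$ to $U\cap W$. Thus we may assume $gB\subsetneq U$.

By (1), there is $k\in V(U)$ with $k^{-1}g\in V(B^c)$. Choose $l\in V(U)$ with $lB=W^c$. Then $k^{-1}g\in l^{-1}V(W)l$, as required.

For intervals and $g\in G$, assume $o\in U$ and take $B=W^c\cap g^{-1}W^c$. The same argument works with $k,l\in G(U)$.

(b) We have $L_i=L_i^\circ G(I)$, and $G(I)$ normalises both $L_i^\circ$. Hence $\langle L_1,L_2\rangle=\langle L_1^\circ,L_2^\circ\rangle G(I)$. Now intersect with $\ker\chi$.

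(c) By compactness, partition $\mathfrak C$ into intervals each contained in a member of the family. Between consecutive such members, insert a member containing the gap between the corresponding pieces. This gives a finite covering chain in which consecutive intervals meet. Apply (a) and (b) along the chain.

For arcs, the interval case shows that the generated group contains $G$ (respectively $G^\circ$) and all its $G^T$-conjugates. If $g\in G^T\setminus G$, then $\langle G,gGg^{-1}\rangle$ is transitive on gaps and contains the stabiliser of $\varepsilon$. So it equals $G^T$. The group $G\cap gGg^{-1}$ contains some $G(I)$, so (b) applies. ∎

An *adjacent transposition* is an element $\phi(1\otimes\cdots\otimes(12)\otimes\cdots\otimes1)\phi^{-1}$ with $\phi$ an ordered chart. Since $t\pi s^{-1}=(t\pi t^{-1})(ts^{-1})$,
$$G^V\text{ is generated by }G\text{ and the adjacent transpositions.}\tag{2}$$

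## 3. The six perfect groups

**Proposition 9.** The map $(\chi,\gamma):G\to A\times\Gamma_o\times\Gamma_\omega$ is onto. Moreover,
$$\ker\gamma_z=\bigcup_{z\notin I}G(I),\qquad\ker\gamma=G_c,\qquad G_c^\circ=D=D'.$$

*Proof.* **The kernel of $\gamma$.** Let $G_o=\bigcup_{o\notin I}G(I)$, a normal subgroup of $G$. It lies in $\ker\gamma_o$, because $\gamma_o(1\otimes f)=1$.

Let $r_n$ be the $a$-coloured right vine with $n$ leaves. For $f:m\to n$ in $\mathcal G$, define
$$\theta(f)=r_{n+1}(f\otimes1)r_{m+1}^{-1}G_o\in G/G_o.$$
This is a functor. The identities $r_{n+1}=Y(1\otimes r_n)=r_n(1^{\otimes(n-1)}\otimes Y)$ give $\theta(1\otimes f)=1$ and $\theta(f\otimes1)=\theta(f)$. So the value of $\theta$ on a forest is the product of the elements $\theta(Y_b)$ along its left edge. Thus $\theta$ factors through $\gamma_o$.

If $\gamma_o(g)=1$, it follows that $Y(g\otimes1)Y^{-1}\in G_o$. Lemma 6(c) then gives $g\in G_o$. The case of $\omega$ is symmetric, and Lemma 6(c) gives $\ker\gamma=G_c$.

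**Surjectivity.** The elements $\gamma_o(Y(Y_b\otimes1)r_3^{-1})=aba^{-1}$ generate $\Gamma_o$. Replacing $g$ by $Y(g\otimes1)Y^{-1}$ conjugates $\gamma_o(g)$ by $a$ and makes $\gamma_\omega$ trivial. By symmetry, $\gamma$ is onto. Also $\chi(G_c)=A$.

**The kernel of $\chi$ on $G_c$.** For $g:n\to n$ in $\mathcal G$, let $\tau(g)$ be the class of $\phi(1\otimes g\otimes1)\phi^{-1}$ in the abelian group $G_c/D$, where $\phi:n+2\to1$ is any morphism of $\mathcal G$. By Lemma 7, $G$ acts trivially on $G_c/D$, so $\tau$ does not depend on $\phi$.

It follows that $\tau$ is additive and invariant under conjugation in $\mathcal G$. Merging two adjacent trivial strands with a caret shows that $\tau(g\otimes1)=\tau(g)=\tau(1\otimes g)$. Hence $\tau(g\otimes h)=\tau(g)+\tau(h)$.

Suppose the $a$-tree $s$ is obtained from the $a$-tree $t$ by one rotation $Y(Y\otimes1)\to Y(1\otimes Y)$. By these properties, $\tau(ts^{-1})$ is a constant $c$. The two sides of the associativity pentagon give $2c=3c$, so $c=0$. Rotations connect all binary trees with a given number of leaves, so $\tau$ vanishes on all fractions of $a$-trees.

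We may therefore extend $\tau$ to $\mathcal G$ by $\tau(f)=\tau(tfs^{-1})$, for any $a$-trees $t,s$ of the appropriate sizes. The extension is additive under composition and vanishes on $Y$. Using trees of the form $Y(t_1\otimes t_2)$ shows that it is additive under $\otimes$. So it factors through $\chi$.

Every element of $G_c$ has the form $\phi(1\otimes g\otimes1)\phi^{-1}$ with $g\in G$. Its $\chi$-value is $\chi(g)$ and its class is $\tau(g)$. Therefore $G_c^\circ=D$.

**Perfectness.** Let $g,h\in G(I)$ with $I$ inner. Choose inner intervals $I_1,I_2$, disjoint from each other and from $I$. Choose $g_1\in G(I_1)$ and $h_1\in G(I_2)$ with $\chi(gg_1)=\chi(hh_1)=0$. Then $[g,h]=[gg_1,hh_1]\in D'$. ∎

**Proposition 10.** For each of the six pairs, $L'=L^\circ$. This group is the normal closure of $D$ in $L'$, and so is perfect. The quotients $\hat L/L'$ are those in Theorem 1.

*Proof.* First, $G_c$ normally generates $L$. For $G^T$ this follows from Lemma 8(c). For $G^V$ it follows from (2): each adjacent transposition lies in a copy of $G^T$ localised to an interval, and the corresponding copy of $G_c$ lies in $G_c$. For $V_Z$, apply the case of $G^V$ inside every interval disjoint from $Z$.

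Let $R$ be the normal closure of $D$ in $L$. Any $g\in L$ maps some inner interval $I$ increasingly onto an inner interval. By Lemma 7, $g$ centralises $G(I)$ modulo $R$. Since $G_c=DG(I)$, the image of $G_c$ in $L/R$ is central. It normally generates $L/R$, so $L=RG_c$.

Hence $L^\circ=RG_c^\circ=R$. As $R\le L'\le L^\circ$, these three groups coincide. Since $G_c$ normalises $D$, the $R$-conjugates of $D$ already generate $R$.

The first two rows of the table now follow. By (1), every element of $\mathrm{Fix}(Z)$ agrees near $Z$ with an element of $G$. Thus $\mathrm{Fix}(Z)=V_ZG=V_Z^\circ G$. By Proposition 9, $G\cap V_Z^\circ$ is the kernel of the surjection $G\to A\times\prod_{z\in Z}\Gamma_z$. This gives the last row. ∎

## 4. Proof of Theorem 1 and Corollary 2

A group between $L'$ and $\hat L$ contains $D$, so it is normalised by $D$. The six cases are distinguished by whether $H\le G^T$ and by which of $o,\omega$ are fixed by $H$.

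Conversely, let $H\not\le N$ be normalised by $D$.

**Step 1: $D\le H$.** We use the commutator argument of Higman and Epstein [Hi, Ep]. Choose $h\in H$ and an inner interval $I$ with $hI\cap I=\varnothing$. For $x,y\in G(I)^\circ$, the element $hx^{-1}h^{-1}$ commutes with $x$ and $y$. Therefore
$$[x,y]=[[x,h],y]\in H.$$
By Lemma 7, any two elements of $D$ are simultaneously $D$-conjugate into $G(I)^\circ$. Hence $D=D'\le H$.

If $H\le G$, we are done. In general, call a subgroup $L$ *good* if $L^\circ\le H$. Then $G_c$ is good, and so are subgroups and $H$-conjugates of good groups. By Lemma 8(b), two good groups that share some $G(I)$ generate a good group.

**Step 2: the case $H\le G^T$, $H\not\le G$.** Take $h\in H\setminus G$. Every point and every gap lies in an inner interval or in the $h$-image of one. By Lemma 8(c), $G^T$ is good.

**Step 3: if $H\not\le G^T$, then $V(I)$ is good for some inner $I$.** Some $h\in H$ sends an inner gap to a pair $(p,r)$ that is not a gap. In particular $(p,r)\ne(\omega,o)$. By left-right symmetry, assume $r\ne o$. Then $r$ belongs to an inner gap $(p',r)$ with $p'\ne p$.

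Choose disjoint intervals $B,B',R$ with $\max B=p$, $\max B'=p'$ and $\min R=r$. Take them small enough that $B'\cup R$ and $h^{-1}(B\cup R)$ are inner intervals, and that $h^{-1}$ maps each of $B,R$ increasingly onto an interval. Set
$$L_1=h\,G(h^{-1}(B\cup R))\,h^{-1},\qquad L_2=G(B'\cup R).$$
The group $L_1$ consists of the elements of $V(B\cup R)$ that preserve the order "$B$, then $R$". Both groups are good and contain $G(R)$. So $L=\langle L_1,L_2\rangle$ is good.

Cut $R$ into consecutive intervals $R_1,R_2,R_3$. By transitivity, choose $x\in L_1$ and $y\in L_2$ with
$$x:(B\cup R_1,\ R_2,\ R_3)\mapsto(B,\ R_1,\ R_2\cup R_3),$$
$$y:(B'\cup R_1,\ R_2,\ R_3)\mapsto(B',\ R_1,\ R_2\cup R_3).$$
Put $w=y^{-1}x^{-1}yx$. Since $x$ fixes $B'$ pointwise and $y$ fixes $B$ pointwise, $w$ fixes $B\cup B'$ pointwise. The successive images of the other pieces are
$$R_1\to xR_1\to xR_1\to R_1\to R_2,$$
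$$R_2\to R_1\to yR_1\to yR_1\to R_1,$$
$$R_3\to R_2\cup R_3\to R\to R_2\cup R_3\to R_3,$$
and all these maps are increasing.

Let $\sigma$ be any adjacent transposition of $R_1$ and $R_2$. By Lemma 6,
$$\sigma^{-1}w\in G(B)G(B')G(R_1)G(R_2)G(R_3)\le L.$$
So $\sigma\in L$. Put $I=R_1\cup R_2$. This interval avoids both ends of $B'\cup R$, so every adjacent transposition inside $I$ is $L_2$-conjugate to such a $\sigma$. By (2), localised to $I$, we get $V(I)\le L$.

**Step 4: conclusion when $H\not\le G^T$.** Since $D$ is transitive on inner intervals, $V(I)$ is good for every inner $I$. Let $Z$ be the set of those of $o,\omega$ that $H$ fixes.

Let $z\in\{o,\omega\}\setminus Z$. The points $o,\omega$ lie in different $G^V$-orbits, so $z\in hI$ for some $h\in H$ and some inner $I$. Thus $z$ has a clopen neighbourhood $U_z$ with $V(U_z)$ good.

Every clopen set disjoint from $Z$ is covered by these sets $U_z$ and an inner interval meeting each of them. By Lemma 8(a,b), $V_Z$ is good. Hence $V_Z'\le H\le\mathrm{Fix}(Z)$. ∎

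*Proof of Corollary 2.* Part 1 follows from Step 1 and Proposition 10.

If $N=1$, the six groups are therefore simple. Any simple $H\ge D$ contains one of them as a normal subgroup, and so equals it. If $1\ne n\in N$, then $\phi(1\otimes n\otimes n^{-1}\otimes1)\phi^{-1}$, for an ordered chart $\phi$, is a non-trivial element of $D\cap N$. So $H\cap N$ is a proper non-trivial normal subgroup of every $H\ge D$. This proves part 2.

For part 3, a subgroup strictly containing $G$ (respectively $G^T$) inside $G^T$ (respectively $G^V$) contains $D^T$ (respectively $D^V$) by Theorem 1. It also maps onto $A$. Part 4 follows from the table, since $D\le G'$. ∎

## 5. Proof of Theorem 3

### Part 1

Let $J$ be an ideal and $\phi$ a chart. For $n_1,\dots,n_k\in N$,
$$\phi(n_1\otimes\cdots\otimes n_k)\phi^{-1}\in J\iff n_1,\dots,n_k\in J.\tag{3}$$
Indeed, closure under restriction reduces this to the statement $\iota_i(n)\in J\iff n\in J$. For that, write $n=n|_W\,n|_{W^c}$ with $W$ proper and non-empty, and use Lemma 6(c,d).

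For trees with equally many leaves, put $t\equiv s$ if $ts^{-1}\in J$. Extend this equivalence relation to forests tree by tree. For forests $p,q:m\to k$ and any tree $r$ with $k$ leaves, we claim that
$$p\equiv q\iff rpq^{-1}r^{-1}\in J.$$
If the right side holds, then $pq^{-1}$ acts trivially, so corresponding trees of $p$ and $q$ have equally many leaves. Both directions now follow from (3).

The claim shows that $p\equiv q$ is equivalent to $fp\equiv fq$, and also to $pf\equiv qf$, whenever these composites are defined. So $\equiv$ is a congruence with cancellative FS quotient.

Conversely, let $\equiv$ define a cancellative FS quotient. The quotient is Ore, with V-type group $\tilde G^V$. By right cancellation,
$$J:=\ker(G^V\to\tilde G^V)=\{ts^{-1}:t\equiv s\}.$$
Given $n\in J$ and a tree $r$, common multiples let us write $n=rp(rq)^{-1}$. Left cancellation gives $p\equiv q$. Hence $n=r(\bigotimes_i p_iq_i^{-1})r^{-1}$ with $p_i\equiv q_i$. So $n$ preserves every cone of $r$, and its restrictions to these cones lie in $J$. Since $r$ was arbitrary, $J$ is an ideal. The two constructions are mutually inverse. ∎

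### Part 2

Let $J$ be an ideal. It is generated by elements $n\in J\cap V(U)$ with $U$ proper. For such $n$ and any $g\in G^V$, choose $c\in V(U^c)$ with $\chi(gc)=0$. Then $[n,g]=[n,gc]$, so $E(J)=[J,D^V]$. If we choose $g$ with $gU\cap U=\varnothing$, then $[n,g]|_U=n$. So $E(J)$ determines $J$.

We use the identity
$$[x,gh]=[x,g]\cdot g[x,h]g^{-1}.\tag{4}$$
For $x\in C(J)$, it shows that $g\mapsto[x,g]$ is a homomorphism from $G^V$ to the abelian group $J/E(J)$. Therefore $[C(J),D^V]\le E(J)$.

For $x\in J$, the same formula gives a homomorphism from $D^V$ to $E(J)/[E(J),D^V]$. The target is abelian because $E(J)\le D^V$, and the source is perfect. Therefore $[E(J),D^V]=E(J)$.

Thus $E(J)\le H\le C(J)$ implies $[H,D^V]=E(J)\le H$. This proves sufficiency and uniqueness.

Now let $H\le N$ be normalised by $D^V$. Let $\Sigma$ be the union of the groups $H\cap V(W)$ over proper clopen sets $W$. Correcting $\chi$ outside $W$, as above, shows that $\Sigma$ is invariant under conjugation by $G^V$. Hence $H_1=\langle\Sigma\rangle$ is normal in $G^V$, and the restrictions of elements of $\Sigma$ generate an ideal $J$.

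*We show $E(J)\le H$.* Let $h\in H\cap V(W)$ with $W$ proper, and let $\varnothing\ne U\subseteq W$. For $g\in V(U\cup W^c)$ we have $[h|_U,g]=[h,g]\in H_1$. For $g\in V(U^c)$ we have $[h|_U,g]=1$. These two groups generate $G^V$ by Lemma 8(a). So the generators of $J$ are central modulo $H_1$, and $E(J)\le H_1\le H$.

*We show $H\le C(J)$.* Let $h\in H$ and $g\in V(U)$ with $U$ proper. Choose a non-empty clopen $U'\subsetneq U^c$ and $c\in V(U')$ with $\chi(gc)=0$. Then $[h,gc]\in H\cap V(U\cup U')\subseteq\Sigma$. Hence $[h,g]=[h,gc]|_U\in J$. Such elements $g$ generate $G^V$. ∎

### Part 3

Each listed group $M$ is normalised by $\Lambda$. If $[M,\Lambda]\le H\le M$, then $[H,\Lambda]\le H$, so $\Lambda$ normalises $H$.

Conversely, let $H\le N$ be normalised by $\Lambda$. If $\Lambda=D$ or $G$, call the inner intervals, the inner gaps and the elements of $G^T\setminus G$ *admissible*. Otherwise, all intervals, all gaps and all elements of $G^T$ are admissible. The admissible gaps are exactly the gaps $g^{-1}\varepsilon$ with $g$ admissible.

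**The parameters.** Let $J$ be generated by the $G^V$-conjugates of the elements $h|_I$, with $h\in H$ and $I$ admissible. This is an ideal.

We claim that $P=\gamma(gHg^{-1})$ does not depend on the admissible element $g$. Let $g_0$ be another one. Some $d\in\Lambda$ agrees with $g_0^{-1}g$ on a neighbourhood of $g^{-1}\varepsilon$. For $\Lambda=D$ or $G$ this is Lemma 7. Otherwise, correct $\chi$ away from that gap. Then $k=g_0dg^{-1}\in G_c$, and
$$\gamma(g_0Hg_0^{-1})=\gamma(g_0dHd^{-1}g_0^{-1})=\gamma(kgHg^{-1}k^{-1})=\gamma(gHg^{-1}).$$
Left multiplication by $G$ preserves admissibility and $\gamma$ is onto, so $P$ is normal.

If $\Lambda=G$, also put $P_z=\gamma_z(H)$. With these parameters, $H\le M$.

**Elements of $M$ agree locally with elements of $H$.** Fix $n\in M$.

At an admissible gap $g^{-1}\varepsilon$, choose $h\in H$ with $\gamma(ghg^{-1})=\gamma(gng^{-1})$. Then $g(h^{-1}n)g^{-1}\in G_c$ by Proposition 9, so $n$ and $h$ agree near that gap. If $\Lambda=G$, the description of $\ker\gamma_z$ gives the same conclusion at each of $o$ and $\omega$.

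Now let $\xi$ be a point lying in no gap. Near $\xi$, the element $n$ agrees with an element of $J$. Restriction is a homomorphism, so it suffices to treat one generator $g(h|_I)g^{-1}$. If $g^{-1}\xi\notin I$, this generator agrees with $1$ near $\xi$. Otherwise, $g^{-1}\xi$ lies in an inner interval $I'\subseteq I$ that $g$ maps increasingly onto an inner interval. Take $d\in D$ agreeing with $g$ on $I'$. The generator then agrees with $dhd^{-1}\in H$ on $gI'$.

**Conclusion.** By (4), the set $\Delta=\{x\in\Lambda:[n,x]\in H\}$ is a subgroup. If $n$ agrees with $h\in H$ on an interval or arc $I$, then $[n,x]=[h,x]\in H$ for all $x\in\Lambda\cap G(I)$. By Lemma 8(c), $\Delta=\Lambda$. For $\Lambda=D$, apply that lemma inside each inner interval. Hence $[M,\Lambda]\le H$. ∎

**Remark.** The T- and V-cases really differ. Take as non-trivial trees the monochromatic trees whose leaves each carry a left and a right label in $\mathbb Z/2$. Grafting a non-trivial tree $s$ on a leaf adds that leaf's left label to the first left label of $s$, and its right label to the last right label of $s$. This is an Ore FS category with 16 colours.

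Here $G^V=N\rtimes V$, where $N$ consists of the finitely supported $\mathbb Z/2$-valued functions on endpoints of cones. The functions that are constant on each gap form a normal subgroup of $G^T$ that is not normal in $G^V$. This corrects the assertion in §4.3 of the June 2024 version of [BS1] that every subgroup of $G$ normalised by $G^T$ is normalised by $G^V$. We have not used that assertion.

## 6. Proof of Theorem 4

We use four published results. Below, $\Sigma^n$ is the homotopical Bieri–Neumann–Strebel–Renz invariant, and $\Sigma^0$ is the whole character sphere.

- **(F1)** A group is of type $\mathrm F_n$ if it acts on an $(n-1)$-connected simplicial complex with finitely many orbits in each dimension and simplex stabilisers of type $\mathrm F_n$ [Br; Geo, Theorem 7.3.1].
- **(F2)** Let $\Gamma$ be of type $\mathrm F_n$ and $\Gamma'\le H\le\Gamma$. Then $H$ is of type $\mathrm F_n$ if and only if every non-zero character $\Gamma\to\mathbb R$ vanishing on $H$ has its class in $\Sigma^n(\Gamma)$ [BR, Re].
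- **(F3)** Meinert's inequality: if $\Gamma_1,\Gamma_2$ are of type $\mathrm F_{i+j+1}$, $[\psi_1]\in\Sigma^i(\Gamma_1)$ and $[\psi_2]\in\Sigma^j(\Gamma_2)$, then $[\psi_1+\psi_2]\in\Sigma^{i+j+1}(\Gamma_1\times\Gamma_2)$ [Ge, §9].
- **(F4)** Let $\Omega_k$ be the cycle-free chessboard complex. Its simplices are the non-empty sets of arrows on $\{1,\dots,k\}$ that form disjoint directed paths. It is $(\lfloor(2k-1)/3\rfloor-2)$-connected [VZ, Theorem 10].

**Proposition 11.** Let $\Gamma$ be $G$ or $G^V$, and suppose it is of type $\mathrm F_n$. Then
$$\Pi_k=\{(g_1,\dots,g_k)\in\Gamma^k:\chi(g_1)+\cdots+\chi(g_k)=0\}$$
is of type $\mathrm F_n$ for every $k\ge1$. In particular, so is $\Gamma^\circ=\Pi_1$.

*Proof.* If $\Gamma=G$, let $X$ be the full simplex on the inner gaps. If $\Gamma=G^V$, let $X$ be the order complex of the proper non-empty clopen sets.

Both complexes are contractible. In the second case, every finite subcomplex lies in the proper part of a finite Boolean subalgebra with arbitrarily many atoms. That proper part is a sphere of arbitrarily large dimension.

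A $d$-simplex corresponds to an indexed partition into $d+2$ pieces, which are consecutive intervals if $\Gamma=G$. So $\Gamma$ is transitive on $d$-simplices. By Lemma 6, the stabiliser is $\Gamma^{d+2}$, and $\chi$ restricts to the sum over the factors. Since the stabiliser maps onto $A$, the group $\Gamma^\circ$ is also transitive, with stabiliser $\Pi_{d+2}$.

We may assume $n$ is finite. Suppose $\Gamma^\circ$ is of type $\mathrm F_m$ with $0\le m<n$; this is automatic for $m=0$. A non-zero character of $\Gamma^2$ vanishing on $\Pi_2$ has the form $(g,h)\mapsto\psi(g)+\psi(h)$, where $\psi\ne0$ vanishes on $\Gamma^\circ$. By (F2), $[\psi]\in\Sigma^m(\Gamma)$. Then (F3) with $(i,j)=(m,0)$, followed by (F2), shows that $\Pi_2$ is of type $\mathrm F_{m+1}$.

The extensions $1\to\Pi_2\to\Pi_k\to\Gamma^{k-2}\to1$ show that every $\Pi_k$ with $k\ge2$ is of type $\mathrm F_{m+1}$. By (F1), so is $\Gamma^\circ$. Induction on $m$ finishes the proof. ∎

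This proves part 1 of Theorem 4. For part 2, assume that $G$ is of type $\mathrm F_n$, with $n$ finite.

**The group $D^T$.** It acts on the full simplex on all gaps. The group $G^T$ is transitive on $d$-simplices, with pointwise stabiliser $G^{d+1}$. As above, $D^T$ is also transitive, and its stabiliser contains $\Pi_{d+1}$ (for $\Gamma=G$) with finite index. By Proposition 11 and (F1), $D^T$ is of type $\mathrm F_n$.

**The groups $G^V$ and $D^V$.** We use a variant of Brown's poset of subdivisions [Br]. A chart $\phi:k\to1$ determines a partition into $k$ pieces, each carrying a total order transported from $\mathfrak C$. Let $\mathcal P$ be the set of these unindexed partitions with ordered pieces. Call $k$ the *height*.

Two charts give the same element exactly when they differ by an element of $G\wr\mathrm{Sym}(k)$. So $G^V$ is transitive on elements of height $k$, with stabilisers isomorphic to $G\wr\mathrm{Sym}(k)$.

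Put $v\le w$ if every piece of $w$ is a convex subset of a piece of $v$, with the induced order. The element given by $t\pi f^{-1}$ lies below the element given by the tree $t$. Trees have common right multiples, so $\mathcal P$ is directed and its order complex $X$ is contractible.

Let $w$ have height $k$ and chart $\phi$. An element below $w$ is obtained by arranging the $k$ pieces into ordered lists and concatenating each list. Every arrangement occurs, through a chart $\phi\pi f^{-1}$, and different arrangements give different elements. Record an arrow $i\to j$ when piece $j$ immediately follows piece $i$. This identifies $\{v:v<w\}$ with the opposite of the face poset of $\Omega_k$.

Let $X_k$ be spanned by the elements of height at most $k$. It is obtained from $X_{k-1}$ by coning off subdivided copies of $\Omega_k$. By (F4) and contractibility of $X$, the complex $X_k$ is $(n-1)$-connected for large $k$.

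Each vertex has only finitely many vertices below it. Hence $X_k$ has finitely many orbits of simplices, and each simplex stabiliser has finite index in the stabiliser of its top vertex. By (F1), $G^V$ is of type $\mathrm F_n$. By part 1, so is $D^V$.

**Consequences.** A finite skein presentation makes $G$ finitely presented [B]. For $\mathcal H_r$, the action is faithful and $G$ is the $r$-ary Higman–Thompson group $F_r$ [BS1, §7], which is of type $\mathrm F_\infty$ [Br]. Part 2 and Corollary 2 give the last assertions of Theorem 4. ∎

## 7. Proof of Theorem 5

Let $t$ have $k-2$ leaves, so $k\ge4$. By [B, Theorem 8.3], the category is Ore and its $a$-trees are cofinal.

A common skeleton of $x$ and $y$ would be a right vine, because $y$ is one. The sequence of left subtrees along the right edge of $x$ would then be a repetition of a shorter sequence. This sequence is $(t,1,1)$ with $t\ne1$, so there is no common skeleton.

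For a colour $c$, let $c_0,c_1$ be the maps of $\mathfrak C$ onto the two cones of $Y_c$. Comparing the last three leaves of $x$ and $y$ gives
$$a_1a_0=b_1^{k-2}b_0,\qquad a_1^2a_0=b_1^{k-1}b_0,\qquad a_1^3=b_1^k=:z.$$
We have $\Gamma_\omega=\langle a,b\mid a^3=b^k\rangle$. The germs of $a_1,b_1$ define a homomorphism $\lambda$ from $\Gamma_\omega$ to the group of germs of homeomorphisms at $\omega$. The germ of $g\in G$ is $\lambda(\gamma_\omega(g))$.

Put $I_i=b_1^ib_0\mathfrak C$ for $i\ge0$. Cofinality of the $a$-trees gives $\bigcap_jz^j\mathfrak C=\{\omega\}$, so the intervals $I_i$ partition $\mathfrak C\setminus\{\omega\}$. Also $a_0\mathfrak C=I_0\cup\cdots\cup I_{k-3}$.

The displayed relations give $a_1^2a_0=b_1a_1a_0$. Since $z$ commutes with $a_1$ and $b_1$, the maps $a_1^2$ and $b_1a_1$ coincide on $I_i$ whenever $i\not\equiv-2,-1\pmod k$.

Let $u=a^{-1}b^{-1}a^2\in\Gamma_\omega$. Near $\omega$, the germ $\lambda(u)$ moves only points in intervals $I_i$ with $i\equiv-2,-1$. The germ $\lambda(b^2ub^{-2})$ moves only points in those with $i\equiv0,1$. As $k\ge4$, these sets are disjoint. So $\lambda$ kills
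$$w=[u,b^2ub^{-2}]=u\,b^2\,u\,b^{-2}\,u^{-1}\,b^2\,u^{-1}\,b^{-2}.$$
However, this expression is a non-empty reduced word in the quotient $\mathbb Z/3*\mathbb Z/k$ of $\Gamma_\omega$. Thus $w\ne1$.

By Proposition 9, choose $g\in G$ with $\gamma_\omega(g)=w$. Then $g$ fixes pointwise some interval $I$ containing $\omega$. The element $g|_I$ lies in $N$, and $\gamma_\omega(g|_I)=w\ne1$. Hence $N\ne1$. By Theorem 3(1), the ideal $N$ gives a proper Ore quotient. ∎
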